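\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\UG}{\mathfrak{U}\mathcal{G}}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\LM}{\mathbf{LM}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\sdeg}{sdeg}
\DeclareMathOperator{\wdeg}{wdeg}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{\textbf{\textsc{Long-Moody functors and the additivity of polynomial degrees}}}
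\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Souli\'e proved that a Long-Moody functor raises the weak and very strong polynomial degrees by one, provided that its defining system is \textit{reliable} and its auxiliary groups are \textit{free}. We determine what happens when either hypothesis is removed. Without reliability, a finitely generated family of free groups raises the weak degree by exactly the degree of growth of its ranks, and does the same to the very strong degree after a fixed translation. This rests on a shift theorem for functors with values in free groups. Without freeness, we give a necessary and sufficient condition for the weak degree to rise by one, and we find the optimal translation that restores very strong polynomiality. As an application, we treat the mapping class groups of surfaces of increasing genus, where neither hypothesis holds.
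\end{abstract}

\section*{Introduction}

The construction of Long and Moody \cite{Long} turns representations of the braid group $\mathbf{B}_{n+1}$ into representations of $\mathbf{B}_{n}$. Souli\'e made it functorial in \cite{So1} and extended it to other families of groups $\{G_n\}_{n\in\mathbb{N}}$ in \cite{So2}. His input, called a \textit{coherent Long-Moody system}, consists of:
\begin{itemize}
\item a category $\UG$, given by Quillen's bracket construction, with objects $\underline{n}$ and automorphism groups $G_n$;
\item a functor $\A$ from $\UG$ to groups, with values $H_n=\A(\underline{n})$;
\item compatible morphisms $\chi_n:H_n\to G_{n+1}$.
\end{itemize}
The associated \textit{Long-Moody functor} sends a functor $F:\UG\to R\textrm{-}\mathfrak{Mod}$ to the functor
\[
\LM(F)(\underline{n})=\I_{H_n}\underset{R[H_n]}{\otimes}F(\underline{n+1}),
\]
where $\I_{H_n}$ is the augmentation ideal of $R[H_n]$.

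The complexity of $F$ is measured by its \textit{strong degree} $\sdeg F$ and its \textit{weak degree} $\wdeg F$, which go back to Djament and Vespa \cite{DV}. Both are defined from the translation functor $\tau$. If some translate $\tau^NF$ is \textit{very strong polynomial}, then $F$ is a coefficient system of finite degree, as required by the homological stability theorems of Randal-Williams and Wahl \cite{RWW}.

The main result \cite[Theorem B]{So2} says that $\LM$ raises the weak and the very strong degrees by one under two hypotheses. The first is that the system is \textit{reliable}, which includes a compatible decomposition $H_n=H^{*n}*H_0$. The second is that the groups $H_n$ are \textit{free}. For reliable systems with non-free groups, \cite{So2} obtains only the bound $\sdeg\LM(F)\le\sdeg F+1$. The construction has since been adapted to welded braids \cite{BS} and related to middle convolution \cite{HN}, and Palmer and Souli\'e \cite{PS} have proved polynomiality for many homological representations. As far as we know, neither hypothesis of the theorem has been relaxed.

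Our starting point is that the functor $\A$ has a strong and a weak degree of its own. For example, $\sdeg\A\le e$ means that $H_n$ is generated, for $n\geq e$, by the $\binom{n}{e}$ standard images of $H_e$. We say that $\A$ is \textit{finitely generated} if $\sdeg\A<\infty$ and each $H_n$ is finitely generated. There is a similar notion of \textit{presentation in degree at most $r$}; see Definition \ref{def:groups}. For a reliable system, $\A$ is presented in degree at most $1$.

\begin{mainthm}[Theorem \ref{thm:general}]
Consider any coherent Long-Moody system.
\begin{enumerate}
\item If $\sdeg F\le d$ and $\sdeg\A\le e$, then $\sdeg\LM(F)\le d+e$. The same holds for weak degrees.
\item If $\A$ is presented in degree at most $r$, with $r\geq1$, and $F$ is very strong polynomial of degree $d$, then $\tau^{2(d+r)-1}\LM(F)$ is very strong polynomial.
\end{enumerate}
\end{mainthm}

The harder question is whether the degrees add exactly. We first remove reliability.

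\begin{mainthm}[Theorems \ref{thm:free} and \ref{thm:braid}]
Consider any coherent Long-Moody system whose groups $H_n$ are free.
\begin{enumerate}
\item Assume that $\A$ is finitely generated and not eventually trivial. Then $\rk H_n$ is eventually a polynomial in $n$, say of degree $e$, and for every $F$
\[
\wdeg\LM(F)=\wdeg F+e.
\]
Moreover, there is an integer $N$ depending only on $\A$ such that $\tau^N\LM$ sends very strong polynomial functors of degree $d$ to very strong polynomial functors of degree $d+e$.
\item Assume only that $\rk H_n=o(n^{e+1})$. Then $\wdeg\LM(F)\le\wdeg F+e$. For the braid groups, equality holds for all weak polynomial functors as soon as it holds for the constant ones.
\end{enumerate}
\end{mainthm}

Next we remove freeness.

\begin{mainthm}[Theorem \ref{thm:reliable} and Example \ref{ex:shift}]
Consider a reliable Long-Moody system, with arbitrary groups $H$ and $H_0$.
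\begin{enumerate}
\item The equality $\wdeg\LM(F)=\wdeg F+1$ holds for every $F$ if and only if $H^{\mathrm{ab}}\otimes_{\Z}M\neq0$ for every non-zero $R$-module $M$.
\item If $F$ is very strong polynomial of degree $d$, then $\tau^{2d}\LM(F)$ is very strong polynomial, of degree $d+1$ under the condition of (1). The exponent $2d$ is optimal for every $d$, already for $R=\Q$ and $H=\Z^2$.
\end{enumerate}
\end{mainthm}

Additivity can fail when both hypotheses are removed, and it can fail for free groups when $\A$ is not finitely generated; see Examples \ref{ex:neither} and \ref{ex:infinite}. It does hold for the system attached in \cite[Section 3.4]{So2} to the mapping class groups $\mathbf{\Gamma}_{n,1}$. There $H_n$ is the fundamental group of a unit tangent bundle, which is neither free nor a free product. We show in Theorem \ref{thm:genus} that this system extends to a coherent one and that its Long-Moody functor raises the weak degree by exactly one.

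The reason behind Theorem B is that freeness forces a free product decomposition, so that there is no need to assume one. The following statement is a non-abelian analogue of Nagpal's shift theorem for FI-modules \cite{Nagpal}.

\begin{mainthm}[Theorem \ref{thm:shift}]
Let $\A$ be a finitely generated functor from $\UG$ to free groups. There are an integer $N$ and free groups $E_0,\dots,E_e$ of finite rank such that
\[
H_{N+n}\cong\underset{S\subseteq\{1,\dots,n\},\ |S|\le e}{\ast}E_{|S|},
\]
naturally with respect to increasing injections of the sets $\{1,\dots,n\}$.
\end{mainthm}

Several of our tools come from elsewhere. Generation in bounded degree is modelled on the FI-groups of Church and Putman \cite{CP}. For Theorem D, we first produce actions of finite symmetric groups, although the groups $G_n$ may be torsion-free. This is an instance of the model-theoretic principle that indiscernible sequences are indiscernible sets in the absence of the order property \cite{Shelah}. We then realize these actions on graphs \cite{Culler}, in the spirit of the theorem of Dyer and Scott on fixed subgroups \cite{DS}. The explicit translations in Theorems A and C come from an adaptation of the regularity theorem of Church and Ellenberg \cite{CE}.

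\paragraph{Outline.}
Section \ref{sec:prelim} fixes the framework. Section \ref{sec:poly} expresses polynomial degrees in terms of cubes and proves the regularity bound. Section \ref{sec:free} studies functors with values in free groups. Theorems A, B and C are proved in Section \ref{sec:LM}. Section \ref{sec:examples} contains the application to surfaces and the counterexamples.

\paragraph{General notation.}
The ring $R$ is commutative and non-zero. For a group $E$, we write $\I_E$ for the augmentation ideal of $R[E]$ and $\otimes_E$ for $\otimes_{R[E]}$. For a category $\mathfrak{C}$, a \textit{$\mathfrak{C}$-module} is a functor from $\mathfrak{C}$ to $R$-modules and a \textit{$\mathfrak{C}$-group} is a functor from $\mathfrak{C}$ to groups. We put $[n]=\{1,\dots,n\}$. Ordered sets are totally ordered, $X+Y$ is the ordered sum with $X$ on the left, and $\Omega$ is the ordered set of rational numbers. The category of finite ordered sets and increasing injections is denoted by $\OI$.

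\tableofcontents

\section{Preliminaries on the categorical framework}\label{sec:prelim}

This section recalls the setting of \cite[Sections 1 and 2]{So2} and relates it to the category $\OI$.

\paragraph{Quillen's bracket construction.}
\textbf{Throughout the paper, $(\mathcal{G}',\natural,0)$ is a braided strict monoidal groupoid without zero divisors, with $\Aut(0)$ trivial and with two chosen objects $1$ and $\underline{0}$.} The bracket construction $\UG'$ is a strict monoidal category with initial unit \cite[Proposition 1.8]{RWW}. If $\iota_A:0\to A$ denotes the unique morphism, the braiding satisfies
\begin{equation}\label{eq:prebraid}
b_{1,1}\circ(id_1\natural\iota_1)=\iota_1\natural id_1.
\end{equation}
Put $\underline{n}=1^{\natural n}\natural\underline{0}$ and $G_n=\Aut(\underline{n})$. As in \cite{So2}, the category $\UG$ has the objects $\underline{n}$, and its morphisms are the
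\[
[m,g]=g\circ(\iota_{1^{\natural m}}\natural id_{\underline{n}}):\underline{n}\to\underline{m+n},\qquad m\ge0,\ g\in G_{m+n},
\]
where $g$ is determined up to right multiplication by $\Aut(1^{\natural m})\natural id_{\underline{n}}$. We often use the following consequence.
\begin{itemize}
\item[(H)] Two morphisms $\underline{n}\to\underline{n'}$ differ by an element of $G_{n'}$. In particular, the maps that they induce on a $\UG$-module or a $\UG$-group have the same kernel.
\end{itemize}
For $f=[m,g]$ and $\varphi\in G_n$, put $f_*\varphi=g\circ(id_{1^{\natural m}}\natural\varphi)\circ g^{-1}$. This makes $\underline{n}\mapsto G_n$ a $\UG$-group, and $f\circ\varphi=f_*\varphi\circ f$.

\paragraph{Increasing injections.}
There is a functor $\OI\to\UG$ sending $X$ to $\underline{|X|}$. It sends an inclusion $Y\subseteq[n]$ to $f_1\natural\cdots\natural f_n\natural id_{\underline{0}}$, where $f_i=id_1$ if $i\in Y$ and $f_i=\iota_1$ otherwise. We use it to regard functors on $\UG$ as functors on $\OI$, and we write $F(n)$ for $F([n])$.

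\begin{lem}\label{lem:shuffle}
Let $X$ be a finite ordered set, $Q\subseteq X$ and $Y=X\setminus Q$. There are isomorphisms $\varsigma_T:T+Y\to T\cup Y$ in $\UG$, natural in $T\subseteq Q$, which are composites of braidings and satisfy $\varsigma_\emptyset=id$.
\end{lem}

\begin{proof}
It suffices to compare two orders on $X$ which differ by exchanging a point $y\in Y$ with a point $q\in Q$ immediately to its right. We use $id\natural b_{1,1}\natural id$ if $q\in T$, and the identity otherwise. These isomorphisms commute with the insertion of $q$ by (\ref{eq:prebraid}). They commute with the other insertions because $\natural$ is a bifunctor.
\end{proof}

\begin{defn}
An $\OI$-group is \textit{split} if it has the form $X\mapsto\ast_{S\subseteq X}E_{|S|}$ for some groups $E_0,E_1,\dots$, where an injection $f$ sends the factor indexed by $S$ identically to the factor indexed by $f(S)$. It is \textit{free} if, in addition, the groups $E_j$ are free.
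\end{defn}

\paragraph{Long-Moody functors.}
Let $\A$ be a $\UG$-group or an $\OI$-group. An \textit{$\A$-module} is a module $V$ over the same category, with natural linear actions of the groups $\A(X)$ on the modules $V(X)$. We define
\[
\T(\A,V)(X)=\I_{\A(X)}\otimes_{\A(X)}V(X).
\]
A \textit{coherent Long-Moody system} is a $\UG$-group $\A$, with values $H_n$, together with morphisms $\chi_n:H_n\to G_{n+1}$ such that
\begin{equation}\label{eq:coherent}
(id_1\natural f)\circ\chi_n(h)=\chi_{n'}(\A(f)(h))\circ(id_1\natural f)
\end{equation}
for all $f:\underline{n}\to\underline{n'}$ and $h\in H_n$. For a $\UG$-module $F$, the translate $\tau F=F(1\natural-)$ is then an $\A$-module, and $\LM(F)=\T(\A,\tau F)$.

Reliable systems are those satisfying \cite[Assumption 5.1]{So2}. We use only one consequence of that assumption: the $\OI$-group $\A$ is split, with $E_0=H_0$, $E_1=H$ and $E_j$ trivial for $j\geq2$.

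Finally, for a free product $C=\ast_sE_s$ and an $R[C]$-module $U$, the inclusions of the factors induce an isomorphism \cite[Section 4]{Cohen}
\begin{equation}\label{eq:freeproduct}
\I_C\otimes_CU\cong\bigoplus_s\I_{E_s}\otimes_{E_s}U.
\end{equation}
In particular, if $C$ is free, then $\I_C\otimes_CU$ is a sum of copies of $U$ indexed by a basis of $C$.

\section{Polynomial degrees}\label{sec:poly}

We recall the notions of polynomiality of \cite[Section 4]{So2}, and we restate them in a form which makes sense for groups. We then bound the translation needed to make a functor very strong polynomial.

\subsection{Strong and weak degrees}

For an $\OI$-module $W$, put $\tau W(X)=W([1]+X)$. Let $\kappa W$ and $\delta W$ be the kernel and the cokernel of $W\to\tau W$. For a $\UG$-module these are again $\UG$-modules. The \textit{strong degree} $\sdeg W$ is the supremum of the integers $k\ge0$ with $\delta^kW\neq0$. The module $W$ is \textit{very strong polynomial} if $\sdeg W<\infty$ and $\kappa\delta^jW=0$ for all $j\ge0$; its degree is then $\sdeg W$.

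A $\UG$-module $F$ is \textit{stably zero} if each of its elements is killed by some morphism. The \textit{weak degree} $\wdeg F$ is the supremum of the integers $k\geq0$ such that $\delta^kF$ is not stably zero. Empty suprema are $-\infty$, and $F$ is \textit{weak polynomial} if $\wdeg F<\infty$. The two degrees of a very strong polynomial functor coincide.

We use the following facts on $\UG$-modules from \cite[Section 4]{So2}. The functor $\tau$ commutes with $\kappa$ and $\delta$ up to isomorphism. The stably zero modules form a thick subcategory. On the quotient category $\mathbf{St}$, the functors $\tau$ and $\delta$ are exact and $Id\to\tau$ is a monomorphism. Also, by (H), $\tau F$ is stably zero if and only if $F$ is. Hence $\tau$ preserves the weak degree and very strong polynomiality. Furthermore, if $\sdeg F<\infty$, then $\tau^NF$ is very strong polynomial if and only if $\kappa\delta^jF(n)=0$ for all $j$ and all $n\ge N$.

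\medskip
Let $F$ be an $\OI$-module or an $\OI$-group. For an infinite ordered set $X$, let $F(X)$ be the colimit of $F$ over the finite subsets of $X$. For any $X$ and any finite $Q\subseteq X$, let $\partial_QF(X)$ be the submodule, or the subgroup, generated by the images of the $F(X\setminus\{q\})$ with $q\in Q$. For a module we have $\delta^kF(X)=F([k]+X)/\partial_{[k]}$, and we put
\[
\Delta_QF=F(\Omega)/\partial_QF(\Omega).
\]
The order automorphisms of $\Omega$ act on $F(\Omega)$, so $\Delta_QF$ depends only on $|Q|$ up to isomorphism.

We say that $F$ is \textit{generated in degree at most $d$} if each $F(X)$ is generated by the images of the $F(Y)$ with $Y\subseteq X$ and $|Y|\le d$. This holds if and only if $\partial_QF(X)=F(X)$ for all finite $X\supseteq Q$ with $|Q|>d$. Indeed, a subset with at most $d$ elements misses a point of $Q$, and the converse follows by induction on $|X|$.

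\begin{lem}\label{lem:degrees}
Let $F$ be a $\UG$-module.
\begin{enumerate}
\item We have $\sdeg F\le d$ if and only if $F$ is generated in degree at most $d$.
\item For $|Q|=k$, the module $\delta^kF$ is stably zero if and only if $\Delta_QF=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For finite $X$, Lemma \ref{lem:shuffle} gives $F(X)/\partial_Q\cong\delta^{|Q|}F(X\setminus Q)$. This proves (1).

For a finite ordered set $Y\supseteq Q$, consider the functor $F_Y:X\mapsto F(Y+X)/\partial_Q$. It is obtained from $F$ by reading $Y$ from left to right and applying $\delta$ at the points of $Q$ and $\tau$ at the other points. Thus $F_Y\cong\tau^{|Y|-k}\delta^kF$. If $\delta^kF$ is stably zero, then so is every $F_Y$, and therefore $\Delta_QF=0$.

For the converse, note that the map $\delta^kF=F_Q\to F_Y$ induced by $Q\subseteq Y$ is a composite of maps of the form $\Phi(F'\to\tau F')$, where $\Phi$ is a word in $\tau$ and $\delta$. It is therefore a monomorphism in $\mathbf{St}$, that is, its kernel is stably zero. Assume that $\Delta_QF=0$ and let $v\in\delta^kF(X)$. Then $v$ vanishes in $F(Z)/\partial_Q$ for some finite ordered set $Z\supseteq Q+X$. Write $Z=Y+X'$ with $Q\subseteq Y$ and $X\subseteq X'$. The image of $v$ in $\delta^kF(X')$ lies in the kernel of $\delta^kF\to F_Y$, so some morphism kills it.
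\end{proof}

This lemma motivates the following:

\begin{defn}\label{def:groups}
Let $\A$ be a $\UG$-group.
\begin{itemize}
\item We write $\sdeg\A\le e$ if $\A$ is generated in degree at most $e$. We write $\wdeg\A\le e$ if $\partial_Q\A(\Omega)=\A(\Omega)$ whenever $|Q|>e$. The first condition implies the second.
\item The functor $\A$ is \textit{finitely generated} if $\sdeg\A\le e$ for some $e$ and all the groups $\A(\underline{n})$ are finitely generated.
\item The functor $\A$ is \textit{presented in degree at most $r$} if there is a surjection of $\OI$-groups $\mathcal{B}\to\A$ such that $\mathcal{B}$ is free and generated in degree at most $r$, and the kernel at each $X$ is normally generated by the images of the kernels at the subsets of $X$ with at most $r$ elements.
\end{itemize}
\end{defn}

\paragraph{Cubes.}
A \textit{$k$-cube} is a functor $T\mapsto C_T$ on the poset of subsets of $[k]$. A cube of groups is \textit{split} if $C_T=\ast_{S\subseteq T}C^S$ for some groups $C^S$, with the obvious inclusions. Viewing $[k]$ as a subset of $\Omega$, put $\Omega_T=(\Omega\setminus[k])\cup T$. Each $\Omega_T$ is isomorphic to $\Omega$ as an ordered set. The \textit{stable $k$-cube} of a $\UG$-module or $\UG$-group $F$ is $T\mapsto F(\Omega_T)$. Its maps are injective by (H). If $\A$ is split as an $\OI$-group, then its stable cubes are split: $C^S$ is the free product of the factors indexed by the finite sets $Y\subset\Omega$ with $Y\cap[k]=S$.

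\subsection{A regularity bound}

For an $\OI$-module $V$, define $V^{(j)}(X)=\bigoplus_{S\subseteq X,\,|S|=j}V(X)$, where injections act both on $S$ and on $V$. We put $V^{(-1)}=0$.

\begin{lem}\label{lem:Vj}
If $V$ is a very strong polynomial $\UG$-module of degree at most $d$, then $V^{(j)}$ is a very strong polynomial $\OI$-module of degree at most $d+j$.
\end{lem}

\begin{proof}
We have $\kappa(V^{(j)})=0$. Separating the subsets which contain the new point from the others gives $\delta(V^{(j)})\cong(\delta V)^{(j)}\oplus(\tau V)^{(j-1)}$. We conclude by induction on $d+j$.
\end{proof}

Call an $\OI$-module $W$ \textit{tame} if, for every $j$, all non-bijective injections act by zero on $\kappa\delta^jW$. By (H), $\UG$-modules are tame, and hence so are their direct summands as $\OI$-modules. The next result transposes to tame modules the bound for FI-modules of Church and Ellenberg \cite{CE}; see also \cite{Bahran}. The proof uses the long exact sequence of Gan \cite{Gan}. General $\OI$-modules are studied in \cite{GL}.

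\begin{prop}\label{prop:reg}
Let $0\to K\to P\to W\to0$ be an exact sequence of $\OI$-modules. Assume that $W$ is tame, that $P$ is very strong polynomial of degree at most $a$, and that $K$ is generated in degree at most $a$. Then $\delta^{a+1}W=0$, and $\kappa\delta^jW(n)=0$ for all $j$ and all $n\ge2a-1$.
\end{prop}

\begin{proof}
Let $\mathsf{K}_*(W)_n$ be the homology of the total complex of the $n$-cube $T\mapsto W(T)$, with $W(T)$ in degree $n-|T|$. This complex is exact in $W$. The module $W$ is generated in degree at most $a$ if and only if $\mathsf{K}_0(W)_n=\delta^nW(0)$ vanishes for $n>a$, and in that case $\delta^{a+1}W=0$. The complex of $W$ for $n+1$ is the cone of the map from the complex of $W$ for $n$ to that of $\tau W$ for $n$. We therefore have exact sequences
\begin{equation}\label{eq:les}
\mathsf{K}_{i+1}(\delta W)_n\to\mathsf{K}_{i-1}(\kappa W)_n\to\mathsf{K}_i(W)_{n+1}\to\mathsf{K}_i(\delta W)_n\to\mathsf{K}_{i-2}(\kappa W)_n.
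\end{equation}
Applied to the modules $\delta^jP$, they give $\mathsf{K}_1(P)_n\cong\mathsf{K}_1(\delta^nP)_0=0$. Hence $\mathsf{K}_1(W)$ embeds in $\mathsf{K}_0(K)$, and
\begin{equation}\label{eq:hyp}
\mathsf{K}_0(W)_n=\mathsf{K}_1(W)_n=0\quad\textrm{for }n>a.
\end{equation}

We show by induction on $a$ that a tame module satisfying (\ref{eq:hyp}) satisfies the conclusion, and also $\mathsf{K}_2(W)_n=0$ for $n>2a$. If $a=0$, then $\delta W=0$. If $a\geq1$, then by (\ref{eq:les}) the module $\delta W$ satisfies (\ref{eq:hyp}) with $a-1$ in place of $a$. In both cases the conclusion holds for $j\ge1$, and $\mathsf{K}_2(\delta W)_n=0$ for $n\ge2a-1$.

By tameness, $\mathsf{K}_0(\kappa W)_n=\kappa W(n)$ and $\mathsf{K}_1(\kappa W)_n=\kappa W(n-1)^{\oplus n}$. A natural number $n\ge2a-1$ satisfies $n+1>a$, so (\ref{eq:les}) with $i=1$ gives $\kappa W(n)=0$ for such $n$. Then (\ref{eq:les}) with $i=2$ gives $\mathsf{K}_2(W)_{n+1}=0$ for $n\geq2a$.
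\end{proof}

\section{Functors with values in free groups}\label{sec:free}

In this section we show that a functor with free values is locally split, and we deduce Theorem D. \textbf{Throughout Section \ref{sec:free}, $\A$ is a $\UG$-group whose values $H_n$ are free groups.}

We need three classical facts.
\begin{itemize}
\item \textit{The Hopf property.} A surjection between free groups of the same finite rank is an isomorphism.
\item \textit{Kurosh's theorem.} If $L$ is a subgroup and $K$ is a free factor of a free group, then $L\cap K$ is a free factor of $L$.
\item \textit{The realization theorem} \cite{Culler}. An action of a finite group $\Sigma$ on a free group $L$ of finite rank is induced by an action on a connected graph which fixes a base vertex. Indeed, $L\rtimes\Sigma$ acts on a tree with finite stabilizers and without inversions \cite{KPS}, the subgroup $\Sigma$ fixes a vertex, and one divides the tree by $L$.
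\end{itemize}
In such a graph, if $\sigma\in\Sigma$ fixes $x\in L$, then it fixes every oriented edge of the reduced loop representing $x$, because this loop is unique.

The group $\A(\Omega)$ is locally free. To see this, let $L\le\A(X)$ be finitely generated, with $X\subset\Omega$ finite. Choose a finite $X'\supseteq X$ for which the image of $L$ in $\A(X')$ has minimal rank. By the Hopf property, this image embeds in $\A(\Omega)$.

\subsection{Local splitting of the stable cubes}

\begin{lem}\label{lem:symmetry}
Let $A\subseteq\Omega$ be an open interval, $D$ a finitely generated group, and $\psi_b:D\to\A(\Omega)$ a morphism for each $b\in A$. Assume that the kernel of $(\psi_{b_1},\dots,\psi_{b_m}):D^{*m}\to\A(\Omega)$ is the same for all $b_1<\dots<b_m$. Then this kernel is invariant under the permutations of the $m$ factors.
\end{lem}

\begin{proof}
Otherwise, some transposition $(i,i+1)$ sends an element $w$ of the kernel out of the kernel. Fix the $b_j$ with $j\neq i,i+1$. Let $w(x,y)$ be the image of $w$ when $b_i=x$ and $b_{i+1}=y$ are distinct points of the remaining gap. Then $w(x,y)=1$ if and only if $x<y$.

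Choose points $y_1<x_1<\dots<y_n<x_n$ in this gap. The images of all the morphisms involved generate a free group, which we embed in $SL_2(\Q)$. For each $t$, some entry of the matrix $w(x_t,y_t)-Id$ is non-zero. The same entry of $w(x,y_t)-Id$ is a polynomial $P_t$ in the entries of the images under $\psi_x$ of the generators of $D$. Its degree is at most the length of $w$. Since $P_t$ vanishes at $x_s$ for $s<t$ and not at $x_t$, the polynomials $P_1,\dots,P_n$ are linearly independent. They lie in a space whose dimension is finite and independent of $n$, which is absurd for $n$ large.
\end{proof}

The following proposition is the main step of the paper.

\begin{prop}\label{prop:key}
Let $C$ be the stable $k$-cube of $\A$, and let $C'\subseteq C$ be a subcube of finitely generated groups. Then the inclusion factors as $C'\overset{\alpha}{\to}E\overset{\beta}{\to}C$, where $E$ is a split cube of free groups.
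\end{prop}

\begin{proof}
Put $D=C'_{[k]}$. Choose a finite set $Z\subset\Omega\setminus[k]$ such that each $C'_T$ lies in the image of $\A(Z\cup T)$. Choose disjoint open intervals $A_i\ni i$, for $i\in[k]$, which avoid $Z$. For $a\in\prod_iA_i$, let $\phi_a:D\to\A(\Omega)$ be induced by an order automorphism of $\Omega$ which fixes $Z$ and sends each $i$ to $a_i$. It does not depend on the choice of this automorphism, and its restriction to $C'_T$ depends only on the $a_i$ with $i\in T$. Moreover,
\begin{equation}\label{eq:avoid}
\phi_a(D)\subseteq C_T\quad\textrm{if }a_i\neq i\textrm{ for all }i\notin T.
\end{equation}

\textit{Step 1: a finite group action.} Choose sets of four points $B_i=\{p_i,q_i,r_i,s_i\}\subset A_i$ with $p_i=i$, so that $\phi_p$ is the inclusion of $D$. Let $L^+$ be the free group generated by the $\phi_a(D)$ with $a\in\prod_iB_i$.

Fix $i$. For $b\in A_i$, let $\psi_b$ be the morphism from a free product of $4^{k-1}$ copies of $D$ given by the $\phi_a$ with $a_i=b$ and $a_j\in B_j$ for $j\ne i$. Two increasing tuples of the same length in $A_i$ are related by an order automorphism supported in $A_i$. Hence Lemma \ref{lem:symmetry} applies to the $\psi_b$. Doing this for each $i$, we obtain an action of the product of symmetric groups $\Sigma^+=\prod_i\mathfrak{S}(B_i)$ on $L^+$ such that $\sigma\circ\phi_a=\phi_{\sigma a}$.

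Let $L\le L^+$ be generated by the $\phi_a(D)$ with $a\in\prod_i\{p_i,q_i,r_i\}$. It is stable under $\Sigma=\prod_i\mathfrak{S}(\{p_i,q_i,r_i\})$.

\textit{Step 2: if $x\in L$ is fixed by $(p_i\,q_i)$ for all $i\notin T$, then $x\in C_T$.} Realize the action of $\Sigma^+$ on $L^+$ on a graph. Let $\epsilon$ be an edge of the reduced loop of $x$, and let $i\notin T$. The edge $\epsilon$ is fixed by $(p_i\,q_i)$. Since $x\in L$, it also lies on the reduced loop of an element of some $\phi_a(D)$ with $a_i\neq s_i$, and so it is fixed by the stabilizer of $a$.

If $a_i\ne p_i$, this stabilizer contains $(p_i\,s_i)$. If $a_i=p_i$, it contains $(q_i\,s_i)$, which conjugates $(p_i\,q_i)$ to $(p_i\,s_i)$. In both cases $(p_i\,s_i)$ fixes $\epsilon$. It follows that $x=\sigma x$ for $\sigma=\prod_{i\notin T}(p_i\,s_i)$. Finally, $\sigma L\subseteq C_T$ by (\ref{eq:avoid}).

\textit{Step 3: the factorization.} Now realize the action of $\Sigma$ on $L$ on a graph $\Gamma$. For $a\in\prod_i\{p_i,q_i,r_i\}$, let $\Gamma_a$ be the union of the reduced loops of the elements of $\phi_a(D)$. It is a connected subgraph containing the base vertex. It is fixed pointwise by the stabilizer of $a$, and $\sigma\Gamma_a=\Gamma_{\sigma a}$.

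Orient the edges of $\Gamma_p$. Define the \textit{support} of a vertex or an oriented edge of $\Gamma_p$ as the set of those $i$ such that $(p_i\,q_i)$ does not fix it. The support of an edge contains the supports of its endpoints.

Let $v$ be a vertex of $\Gamma_p$ with support $S$. For $i\notin S$, it is fixed by $(p_i\,q_i)$ and by $(q_i\,r_i)$, hence by $(p_i\,r_i)$. Thus $v\in\Gamma_a$, where $a_i=p_i$ for $i\in S$ and $a_i=r_i$ for $i\notin S$. Choose a path $\gamma_v$ in this $\Gamma_a$ from the base vertex to $v$, constant if $v$ is the base vertex. The path $\gamma_v$ is fixed by $(p_i\,q_i)$ for all $i\notin S$.

Let $E_T$ be the free group on the edges of $\Gamma_p$ with support contained in $T$. This is a split cube. Let $\alpha:D\to E_{[k]}$ send an element to the word spelled by its reduced loop. An element of $C'_T$ is fixed by $(p_i\,q_i)$ for $i\notin T$, so $\alpha(C'_T)\subseteq E_T$. Let $\beta:E_{[k]}\to L$ send an edge $\epsilon$ from $v$ to $w$ to the class of the loop $\gamma_v\epsilon\gamma_w^{-1}$. If $\epsilon\in E_T$, this loop is fixed by $(p_i\,q_i)$ for all $i\notin T$. Hence $\beta(E_T)\subseteq C_T$ by Step 2. In $\beta\alpha(x)$ the paths $\gamma_v$ cancel, so $\beta\alpha$ is the inclusion.
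\end{proof}

\begin{cor}\label{cor:factor}
Let $L\le\A(\Omega)$ be finitely generated and let $Q\subset\Omega$ be finite. Then $L\cap\partial_Q\A(\Omega)$ is a free factor of $L$.
\end{cor}

\begin{proof}
We may assume that $Q=[k]$. Put $L'=L\cap\partial_Q\A(\Omega)$. For a cube of subgroups $C'$, let $\partial C'$ be the subgroup generated by the $C'_T$ with $T\ne[k]$. Given a finite subset of $L'$, choose $C'$ as in Proposition \ref{prop:key} such that $L\subseteq C'_{[k]}$ and $\partial C'$ contains this subset. The morphism $\alpha$ is injective and $\partial E$ is a free factor of $E_{[k]}$. By Kurosh's theorem, $L\cap\alpha^{-1}(\partial E)$ is a free factor of $L$. It contains the given subset and is contained in $L'$.

Now let $K\subseteq L'$ be a free factor of $L$ of maximal rank, and let $x\in L'$. By the above, $K$ and $x$ lie in a free factor $K'\subseteq L'$ of $L$. Then $K$ is a free factor of $K'$ of the same rank, so $K=K'$. Thus $K=L'$.
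\end{proof}

\subsection{Growth of the ranks and the shift theorem}

\begin{prop}\label{prop:growth}
If $\rk H_n=o(n^{e+1})$, then $\wdeg\A\le e$.
\end{prop}

\begin{proof}
Put $k=e+1$ and suppose that some $x\in\A(\Omega)$ is not in $\partial_{[k]}\A(\Omega)$. It comes from $\A(Z\cup[k])$ for a finite set $Z$ disjoint from $[k]$. Take intervals $A_i$ as in the proof of Proposition \ref{prop:key}, and subsets $B_i\subset A_i$ with $m$ elements. For $a\in\prod_iB_i$, put $x_a=\phi_a(x)$ and $\partial_a=\partial_{\{a_1,\dots,a_k\}}\A(\Omega)$. Then $x_a\in\partial_{a'}$ if and only if $a\ne a'$.

Let $L$ be the image of $\A(Z\cup\bigcup_iB_i)$ in $\A(\Omega)$. It contains all the $x_a$. Intersect $L$ successively with the $m^k$ subgroups $\partial_a$. By Corollary \ref{cor:factor} each step gives a free factor of the previous group, and this factor is proper because it loses $x_a$. Hence $\rk H_{|Z|+km}\ge\rk L\ge m^k$ for all large $m$, contrary to the hypothesis.
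\end{proof}

\begin{thm}\label{thm:shift}
If $\A$ is finitely generated, then $\tau^N\A$ is a free $\OI$-group for all large $N$.
\end{thm}

\begin{proof}
Let $W=\A^{\mathrm{ab}}\otimes\Q$. The modules $\delta^kW$ are finitely generated $\OI$-modules over $\Q$, and they vanish for $k$ large. Submodules of such modules are finitely generated by \cite[Section 7.1]{SS}. By tameness, there is therefore an $N_0$ such that $\kappa\delta^kW(n)=0$ for all $k$ and all $n\ge N_0$. Writing $\mu_k(n)=\dim\delta^kW(n)$, we get
\begin{equation}\label{eq:pascal}
\mu_k(n+1)=\mu_k(n)+\mu_{k+1}(n)\quad\textrm{for }n\ge N_0.
\end{equation}
For $n\geq N_0$ the map $W(n)\to W(n+1)$ is injective, so the image of $H_n$ in $H_{n+1}$ has the same rank as $H_n$. By the Hopf property, $\A(X)$ embeds in $\A(\Omega)$ whenever $X\subset\Omega$ has at least $N_0$ elements.

Let $Q\subseteq X$ with $|Q|=k$ and $|X|=n+k$. Let $\rho_k(n)$ be the least number of elements which generate $\A(X)$ together with $\partial_Q\A(X)$. By Lemma \ref{lem:shuffle}, it depends only on $k$ and $n$, and $\rho_k(n)\ge\mu_k(n)$. We claim that $\rho_k(n)=\mu_k(n)$ for $n$ large.

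Both numbers vanish for $k$ large, and we argue by descending induction on $k$. Choose $n\ge N_0$ such that $\rho_{k+1}(m)=\mu_{k+1}(m)$ for all $m\ge n$, and take $Q\subseteq X\subset\Omega$ as above. By Corollary \ref{cor:factor},
\[
\A(X)=K*K'\quad\textrm{with}\quad K=\A(X)\cap\partial_Q\A(\Omega).
\]
As $K$ contains $\partial_Q\A(X)$, we have $\rk K'\le\mu_k(n)$. As $K$ is finitely generated, for every large $n'$ there is a set $X'\supseteq X$ with $n'+k$ elements such that $K\subseteq\partial_Q\A(X')$.

Choose a chain $X=X_n\subset X_{n+1}\subset\dots\subset X_{n'}=X'$ with $X_{m+1}=X_m\cup\{y_m\}$. Apply the definition of $\rho_{k+1}(m)$ to the subset $Q\cup\{y_m\}$ of $X_{m+1}$. It shows that $\A(X_{m+1})$ is generated by $\A(X_m)$, by $\partial_Q\A(X_{m+1})$ and by $\rho_{k+1}(m)$ further elements. So $\A(X')$ is generated by $\partial_Q\A(X')$, a basis of $K'$ and all these further elements. By (\ref{eq:pascal}),
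\[
\rho_k(n')\le\mu_k(n)+\sum_{m=n}^{n'-1}\mu_{k+1}(m)=\mu_k(n'),
\]
which proves the claim.

Now let $N\ge N_0$ satisfy $\rho_k(N)=\mu_k(N)$ for all $k$. For each $k$, choose $\mu_k(N)$ elements which generate $(\tau^N\A)([k])$ together with $\partial_{[k]}(\tau^N\A)([k])$. By induction on $n$, their images under all the increasing injections $[k]\to[n]$ generate $(\tau^N\A)([n])=H_{N+n}$. By (\ref{eq:pascal}), the number of these images is
\[
\sum_k\binom{n}{k}\mu_k(N)=\mu_0(N+n)=\rk H_{N+n}.
\]
By the Hopf property they form a basis. Thus $\tau^N\A$ is free, with $E_k$ of rank $\mu_k(N)$.
\end{proof}

\section{Effect of the Long-Moody functors on polynomial degrees}\label{sec:LM}

We first establish a Leibniz rule for the iterated differences of $\T(\A,V)$. We then apply it to arbitrary systems, to systems of free groups and to reliable systems.

\subsection{A Leibniz rule}

Let $C$ be a $k$-cube of groups, and let $U$ be a $k$-cube of modules with compatible actions of the groups $C_T$ on the modules $U_T$. Let $\Theta(C,U)$ be the quotient of $\I_{C_{[k]}}\otimes_{C_{[k]}}U_{[k]}$ by the images of the $\I_{C_T}\otimes_{C_T}U_T$ with $T\ne[k]$. For $S\subseteq[k]$, put
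\[
J_S=\I_{C_S}\Big/\sum_{i\in S}\operatorname{im}(\I_{C_{S\setminus\{i\}}})\cdot R[C_S],\qquad U^S=U_{[k]}\Big/\sum_{i\notin S}\operatorname{im}U_{[k]\setminus\{i\}}.
\]
These are a right and a left $R[C_S]$-module. Note that $J_S=0$ if $C_S$ is generated by the images of the $C_{S\setminus\{i\}}$.

\begin{prop}\label{prop:leibniz}
There are a natural filtration $0=\Phi_{-1}\subseteq\dots\subseteq\Phi_k=\Theta(C,U)$ and natural surjections
\[
\lambda_j:\bigoplus_{|S|=j}J_S\otimes_{C_S}U^S\longrightarrow\Phi_j/\Phi_{j-1}.
\]
They are isomorphisms if $C$ is split, and then
\begin{equation}\label{eq:split}
\Theta(C,U)\cong\bigoplus_{S\subseteq[k]}\I_{C^S}\otimes_{C^S}U^S.
\end{equation}
They are also isomorphisms if $C$ is a stable cube of a $\UG$-group with free values.
\end{prop}

\begin{proof}
Let $\Phi_j$ be the sum of the images of the $\I_{C_S}\otimes_{C_S}U_{[k]}$ with $|S|\le j$. Let $|S|=j$, $x\in\I_{C_S}$ and $u\in U_{[k]}$. If $u$ comes from $U_{[k]\setminus\{i\}}$ with $i\notin S$, then $x\otimes u$ vanishes in $\Theta(C,U)$. If $x$ vanishes in $J_S$, then the class of $x\otimes u$ lies in $\Phi_{j-1}$. This defines the surjection $\lambda_j$.

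If $C$ is split, (\ref{eq:freeproduct}) gives $\I_{C_T}\otimes_{C_T}U_T\cong\bigoplus_{S\subseteq T}\I_{C^S}\otimes_{C^S}U_T$, naturally in $T$. Right exactness of the tensor product gives (\ref{eq:split}), and $\Phi_j$ is the sum of the terms with $|S|\le j$. Since $J_S\cong\I_{C^S}\otimes_{C^S}R[C_S]$, each $\lambda_j$ is bijective.

In the last case, $C$ is the directed union of its subcubes $C'$ of finitely generated groups. For fixed $U$, the source and the target of $\lambda_j$ commute with this union. So an element of $\ker\lambda_j$ comes from the corresponding kernel for some $C'$. By Proposition \ref{prop:key}, the map between these two kernels factors through the kernel for a split cube $E$, acting on $U$ through $\beta$. The latter kernel is zero.
\end{proof}

Let $V$ be an $\A$-module. For the cubes $C_T=\A(T+X)$ and $U_T=V(T+X)$, we have $\Theta(C,U)=\delta^k\T(\A,V)(X)$. For the stable cubes of $\A$ and $V$, we have
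\begin{equation}\label{eq:stable}
\Theta(C,U)=\Delta_{[k]}\T(\A,V)\quad\textrm{and}\quad U^S=\Delta_{[k]\setminus S}V,
\end{equation}
because $\T$ commutes with filtered colimits. In this case, by Lemma \ref{lem:degrees}, $U^S\neq0$ if and only if $k-|S|\le\wdeg V$.

\subsection{Arbitrary systems}

\textbf{For the rest of Section \ref{sec:LM}, we fix a coherent Long-Moody system, and $F$ denotes a $\UG$-module.}

\begin{thm}\label{thm:general}
Let $d$, $e$, $N$ and $r\ge1$ be natural numbers.
\begin{enumerate}
\item If $\sdeg F\le d$ and $\sdeg\A\le e$, then $\sdeg\LM(F)\le d+e$. If $\wdeg F\le d$ and $\wdeg\A\le e$, then $\wdeg\LM(F)\le d+e$.
\item If $\A$ is presented in degree at most $r$ and $\tau^NF$ is very strong polynomial of degree at most $d$, then $\tau^{N+2(d+r)-1}\LM(F)$ is very strong polynomial.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The module $V=\tau F$ satisfies the same degree bound as $F$. Take $k=d+e+1$. We use the cubes on the sets $T+X$ for the strong degree, and the stable cubes for the weak degree. If $|S|>e$, then $J_S=0$. Otherwise $k-|S|>d$, and $U^S=0$ by Lemma \ref{lem:degrees}. Hence $\Theta(C,U)=0$ by Proposition \ref{prop:leibniz}.

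(2) We have $\tau^N\LM(F)=\T(\A',V)$ with $\A'=\tau^N\A$ and $V=\tau^{N+1}F$. The module $V$ is very strong polynomial of degree at most $d$. Translating a presentation of $\A$ gives a presentation $\mathcal{B}\to\A'$ in degree at most $r$. By (\ref{eq:freeproduct}), the $\OI$-module $P=\T(\mathcal{B},V)$ is a direct sum of modules $V^{(j)}$ with $j\le r$. By Lemma \ref{lem:Vj}, it is very strong polynomial of degree at most $d+r$.

The kernel $K$ of the surjection $P\to\T(\A',V)$ is spanned at $X$ by the elements $g(w-1)\otimes v$, where $g\in\mathcal{B}(X)$, $v\in V(X)$ and $w$ runs through normal generators of the relations. As $w$ fixes $v$, we have $(g-1)(w-1)\otimes v=0$, so we may take $g=1$. We may also take $w$ and $v$ to come from subsets of $X$ with at most $r$ and $d$ elements respectively. Thus $K$ is generated in degree at most $d+r$, and Proposition \ref{prop:reg} applies with $a=d+r$.
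\end{proof}

\subsection{Systems of free groups}

\begin{lem}\label{lem:OIfree}
Let $\A'$ be a $\UG$-group which is free as an $\OI$-group, with $E_e$ non-trivial and $E_j$ trivial for $j>e$. Then $\wdeg\T(\A',V)=\wdeg V+e$ for every $\A'$-module $V$. If $V$ is very strong polynomial, then so is $\T(\A',V)$.
\end{lem}

\begin{proof}
In the stable $k$-cube of $\A'$, the group $C^S$ is free, and it is non-trivial exactly when $|S|\le e$. By (\ref{eq:split}) and (\ref{eq:stable}), $\Delta_{[k]}\T(\A',V)\ne0$ if and only if $k\le\wdeg V+e$. The last assertion follows from Lemma \ref{lem:Vj}, since $\T(\A',V)$ is a direct sum of $\OI$-modules $V^{(j)}$ with $j\le e$.
\end{proof}

\begin{thm}\label{thm:free}
Assume that the groups $H_n$ are free, and that $\A$ is finitely generated and not eventually trivial. Then $\rk H_n$ is eventually a non-zero polynomial in $n$. If $e$ is its degree, then $\wdeg\LM(F)=\wdeg F+e$ for every $F$. If $N$ is as in Theorem \ref{thm:shift} and $F$ is very strong polynomial of degree $d$, then $\tau^N\LM(F)$ is very strong polynomial of degree $d+e$.
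\end{thm}

\begin{proof}
By Theorem \ref{thm:shift}, $\rk H_{N+n}=\sum_j\binom{n}{j}\rk E_j$. So $e$ is the largest $j$ such that $E_j$ is non-trivial. Apply Lemma \ref{lem:OIfree} to $\tau^N\LM(F)=\T(\tau^N\A,\tau^{N+1}F)$, and recall that $\tau$ preserves the weak degree.
\end{proof}

We now drop finite generation. The additional hypotheses in the second part of the next theorem hold for the braid groupoid.

\begin{thm}\label{thm:braid}
Assume that the groups $H_n$ are free of rank $o(n^{e+1})$. Then $\wdeg\LM(F)\le\wdeg F+e$. Assume moreover that $\underline{0}=0$, that $\Aut(1)$ is trivial, and that $\wdeg\LM(M)=e$ for every non-zero constant functor $M$. Then $\wdeg\LM(F)=\wdeg F+e$ for every weak polynomial functor $F$.
\end{thm}

\begin{proof}
If $F$ is stably zero, then so is $\LM(F)$. Otherwise, the inequality follows from Proposition \ref{prop:growth} and Theorem \ref{thm:general}. For the equality, let $d=\wdeg F\geq0$ and let $Q\subset\Omega$ have $d$ elements. We claim that $\A(\Omega\setminus Q)$ acts trivially on $\Delta_Q\tau F$.

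Since $\Aut(1)$ is trivial, an automorphism of the target of a morphism $[1,g]$ is determined by its composite with $[1,g]$. Therefore (\ref{eq:coherent}) gives
\begin{equation}\label{eq:natural}
\chi(\A(f)(h))=(id_1\natural f)_*\chi(h)
\end{equation}
for $f=[1,g]$, and hence for all composites of such morphisms. Let $X\supseteq Q$ be finite, $h\in\A(X\setminus Q)$, $n=1+|X\setminus Q|$ and $F'=\delta^dF$. Apply Lemma \ref{lem:shuffle} to $Q\subseteq[1]+X$. The isomorphism $\varsigma_Q$ identifies $\tau F(X)/\partial_Q$ with $F'(n)$, and the inclusion of $[1]+(X\setminus Q)$ in $[1]+X$ is the morphism $[d,\varsigma_Q]$. By (\ref{eq:natural}), the action of $h$ thus corresponds to that of $\varphi=\chi(h)\in G_n$ on $F'(n)$.

As $\underline{0}=0$, the element $\varphi$ acts on $\tau^nF'$ by the natural automorphism $\varphi\natural id$, which fixes the image of $F'\to\tau^nF'$. The cokernel of this map is stably zero, because $\delta F'$ is. Hence, for $v\in F'(n)$, the element $\varphi v-v$ vanishes in $F'([n]+Y)$ for $Y$ large. Using $\varsigma_Q\natural id$, we deduce that $hv-v$ vanishes in $\tau F(X+Y)/\partial_Q$. This proves the claim.

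Now take $k=d+e$, $S=[e]$ and $Q=[k]\setminus S$. By the claim, $M=\Delta_Q\tau F$ is a non-zero module with trivial action of $C_S=\A(\Omega_S)$. Proposition \ref{prop:leibniz} for the constant functor $M$, together with $\Omega_S\cong\Omega$, gives $J_S\otimes_{C_S}M\cong\Delta_{[e]}\LM(M)$. This module is non-zero by hypothesis. By the same proposition, it is a subquotient of $\Delta_{[k]}\LM(F)$. So $\wdeg\LM(F)\ge d+e$.
\end{proof}

\subsection{Reliable systems}

\begin{thm}\label{thm:reliable}
Assume that $\A(X)=H^{*X}*H_0$ as an $\OI$-group, for arbitrary groups $H$ and $H_0$. This holds if the system is reliable.
\begin{enumerate}
\item We have $\wdeg\LM(F)=\wdeg F+1$ for every $F$ if and only if $H^{\mathrm{ab}}\otimes_{\Z}M\ne0$ for every non-zero $R$-module $M$.
\item If $F$ is very strong polynomial of degree $d$, then $\tau^{2d}\LM(F)$ is very strong polynomial of degree at most $d+1$. Its degree is $d+1$ under the condition of (1).
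\end{enumerate}
\end{thm}

\begin{proof}
(1) In the stable $k$-cube of $\A$, we have $C^{\{i\}}=H$, and $C^S$ is trivial for $|S|\geq2$. By (\ref{eq:split}),
\[
\Delta_{[k]}\LM(F)\cong(\I_{C^\emptyset}\otimes_{C^\emptyset}\Delta_{[k]}\tau F)\oplus\bigoplus_{i=1}^k\I_H\otimes_H\Delta_{[k]\setminus\{i\}}\tau F.
\]
For a constant functor $M$ and $k=1$, this is $H^{\mathrm{ab}}\otimes_{\Z}M$, so the condition is necessary. Conversely, the condition implies that $\I_H\otimes_HU\ne0$ for every non-zero $R[H]$-module $U$. Indeed, this module surjects onto $\I_HU$, and it equals $H^{\mathrm{ab}}\otimes_{\Z}U$ if $\I_HU=0$. So $\Delta_{[k]}\LM(F)\neq0$ if and only if $k\le\wdeg F+1$.

(2) We have $\sdeg\LM(F)\le d+1$ by Theorem \ref{thm:general}. In view of (1), it remains to show that $\kappa\delta^j\T(\A,V)(n)=0$ for all $j$ and all $n\ge2d$, whenever the $\A$-module $V$ is very strong polynomial of degree at most $d$.

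By (\ref{eq:freeproduct}), the $\OI$-module $W_0=\I_{H_0}\otimes_{H_0}V$ is a direct summand of $\T(\A,V)$. The same formula gives the decomposition of $\OI$-modules found in \cite[Section 5.1]{So2}:
\begin{equation}\label{eq:delta}
\delta\T(\A,V)\cong\T(\A,\delta V)\oplus W_1,\qquad W_1=\I_H\otimes_H\tau V.
\end{equation}
Here $H$ acts on $V([1]+X)$ as the factor indexed by the first point. In particular, $W_0$ and $W_1$ are tame. A free presentation of $\I_{H_0}$ exhibits $W_0$ as the cokernel of a map between direct sums of copies of $V$, and similarly for $W_1$ and $\tau V$. By Proposition \ref{prop:reg},
\begin{equation}\label{eq:W}
\kappa\delta^jW_0(m)=\kappa\delta^jW_1(m)=0\quad\textrm{for all }j\textrm{ and all }m\ge2d-1.
\end{equation}
By (\ref{eq:delta}), (\ref{eq:W}) and induction on $j$, it is enough to treat $j=0$.

Write $\T(\A,V)(n)=L_0\oplus L_1\oplus\dots\oplus L_n$, where $L_0$ corresponds to the factor $H_0$ and $L_i$ to the $i$-th factor $H$. By (H), the module $K=\kappa\T(\A,V)(n)$ is the kernel of the map induced by any increasing injection $[n]\to[n+1]$. Such a map sends distinct summands into distinct summands, so $K=\bigoplus_i(K\cap L_i)$. We have $K\cap L_0=\kappa W_0(n)$. For $n\geq1$, the injection which omits $2$ shows that
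\begin{equation}\label{eq:L1}
K\cap L_1=\kappa W_1(n-1).
\end{equation}
Both modules vanish for $n\ge2d$ by (\ref{eq:W}). Finally, the injections $[1]\to[n]$ with images $1$ and $i$ differ by an element of $G_n$. This element preserves $K$ and sends $L_1$ onto $L_i$. Hence $K=0$.
\end{proof}

\section{Examples and applications}\label{sec:examples}

We first give systems of topological origin to which \cite[Theorem B]{So2} does not apply. We then show that the hypotheses and the translations in our results are needed.

\subsection{Braid groups and mapping class groups}

\begin{example}
In the classical system for the braid groups \cite{So1}, the group $H_n$ is free on $x_1,\dots,x_n$, with Artin's action. Fix $m\ge2$ and restrict the system to the kernels of the morphisms $H_n\to\Z/m\Z$, $x_i\mapsto1$. These kernels have ranks $0,1,m+1,2m+1,\dots$, so the new system is not reliable. They are generated by $x_1^m$ and the elements $x_1^jx_ix_1^{-j-1}$, hence in degree at most $2$. By Theorem \ref{thm:free}, the associated Long-Moody functor raises the weak degree by exactly one.
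\end{example}

Now let $1=\varSigma_{1,1}$ be the torus with one boundary component, let $\underline{0}$ be the disc, and let $\natural$ be the boundary connected sum. Then $G_n=\mathbf{\Gamma}_{n,1}$. Removing the first torus from $\varSigma_{n+1,1}$ leaves a surface $\varSigma_{n,2}$, whose mapping class group embeds in $\mathbf{\Gamma}_{n+1,1}$ by \cite[Theorem 3.18]{FM}. Let $H_n\le\mathbf{\Gamma}_{n+1,1}$ be the kernel of the morphism $\mathbf{\Gamma}_{n,2}\to\mathbf{\Gamma}_{n,1}$ which replaces this torus by a disc, and let $\chi_n$ be the inclusion.

Pushing the disc identifies $H_n$ with the fundamental group of the unit tangent bundle of $\varSigma_{n,1}$. It is a central extension of $\pi_1(\varSigma_{n,1})$ by the infinite cyclic group generated by the Dehn twist $z$ around the first torus. For $n\geq1$, these are the groups and morphisms of \cite[Section 3.4]{So2}, where they are shown to form a Long-Moody system over the groupoid $\mathcal{G}$. That reference takes $\chi_0$ trivial, whereas we take the inclusion of $H_0=\langle z\rangle$.

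\begin{thm}\label{thm:genus}
This system is coherent, and $\wdeg\LM(F)=\wdeg F+1$ for every weak polynomial functor $F$. If $\tau^NF$ is very strong polynomial of degree $d$, then $\tau^{N+2d+1}\LM(F)$ is very strong polynomial of degree $d+1$.
\end{thm}

\begin{proof}
For $f:\underline{n}\to\underline{n'}$, the morphism $(id_1\natural f)_*$ extends mapping classes by the identity along an embedding $\varSigma_{n+1,1}\to\varSigma_{n'+1,1}$ which sends the first torus to the first torus. It fixes $z$, and it sends the push along a loop to the push along the image loop. So the groups $H_n$ form a $\UG$-group $\A$, and (\ref{eq:coherent}) follows from the identity $f\circ\varphi=f_*\varphi\circ f$.

Consider the injection $\{i\}\subseteq[n]$, and replace the first torus by a disc. The image of the corresponding embedding is then the $i$-th of the $n$ tori, joined to the disc by a band. This band passes all the intermediate tori on one side, which is fixed by the braiding. The $n$ bands can be chosen disjoint, and $\pi_1(\varSigma_{n,1})$ is the free product of the $n$ images of $\pi_1(\varSigma_{1,1})$. Lift a basis of $\pi_1(\varSigma_{1,1})$ to elements $a,b\in H_1$, with images $a_i,b_i\in H_n$. We obtain an isomorphism of $\OI$-groups
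\[
\A(X)\cong\langle z,\ a_i,b_i\ (i\in X)\mid[z,a_i],\ [z,b_i]\ (i\in X)\rangle.
\]
Thus $\A$ is presented in degree at most $1$. By Theorem \ref{thm:general}, it only remains to prove that $\wdeg\LM(F)\ge d+1$ when $\wdeg F=d\geq0$.

The element $z\in\Aut(1)$ acts on $\tau F$ by a natural automorphism which fixes the image of $F$. So $(z-1)\tau F$ is a quotient of $\delta F$, and has weak degree less than $d$. Since $\delta$ is exact on $\mathbf{St}$, the module $V=\tau F/(z-1)\tau F$ has weak degree $d$. Now $\LM(F)$ surjects onto $\T(\A/\langle z\rangle,V)$, which has weak degree $d+1$ by Lemma \ref{lem:OIfree}.
\end{proof}

In particular, the $d$-th iterate of $\LM$ on the constant functor $\Z$ has weak degree exactly $d$, and it is a coefficient system of finite degree. The groups $\mathbf{\Gamma}_{n,1}$ therefore satisfy homological stability with these coefficients by \cite[Section 5.6]{RWW}. For $d=1$ this is the first homology of the unit tangent bundle, whose polynomiality is due to Kawazumi and Souli\'e \cite{KS}.

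\subsection{Optimality}

\textbf{In this subsection, $R=\Q$ and $\mathcal{G}'$ is the following symmetric monoidal groupoid.} Its objects are the words in the letters $1$ and $\underline{0}$, with concatenation as product. Its morphisms are the letter-preserving bijections with an integer label on each letter, and labels add under composition. Thus $G_n=(\Z\wr\mathfrak{S}_n)\times\Z$. We write $x_i$ for the generator labelling the $i$-th letter $1$, and $t$ for the generator labelling $\underline{0}$. In $G_{n+1}=\Aut(1\natural\underline{n})$, the additional letter has index $0$. In all the examples, the elements $x_i$ and $t$ act trivially on $\A$, and (\ref{eq:coherent}) is immediate on generators.

\begin{example}[The translation $2d$ is optimal]\label{ex:shift}
Let $H=\Z^2$, with basis $h,h'$. Let $\A$ send a word to the free product of copies of $H$ indexed by its letters $1$. Put $\chi(h_i)=tx_0x_i$ and $\chi(h'_i)=1$. These morphisms satisfy (\ref{eq:natural}), which is the equality required in \cite[Assumption 5.1]{So2}, so the system is reliable.

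Fix $d\ge1$. Let $F(X)$ have as basis the subsets of $X$ with $d$ or $d-1$ elements. Let $D_i$ send a $d$-element subset $S\ni i$ to $S\setminus\{i\}$, and the other basis vectors to $0$. All the products $D_iD_j$ vanish. We obtain a $\UG$-module by letting $x_i$ act as $1-D_i$ and $t$ as $1+\sum_iD_i$. As an $\OI$-module it is $\Q^{(d)}\oplus\Q^{(d-1)}$, so it is very strong polynomial of degree $d$.

On $U=\tau^2F(X)$, the element $h'$ acts trivially and $h$ acts as $1+D$, where $D=\sum_{i\in X}D_i$. The ideal $\I_H$ is generated by $h-1$ and $h'-1$, with the Koszul relation. Hence $\I_H\otimes_HU\cong U\oplus U/DU$. Take $V=\tau F$ in (\ref{eq:delta}) and keep only the subsets contained in $X$. We see that $W_1$ has the direct summand
\[
W(X)=\operatorname{coker}\bigl(D:\Q^{(d)}(X)\to\Q^{(d-1)}(X)\bigr).
\]
This is one of the modules used in \cite{CE} to show the sharpness of the bounds for FI-modules. We have $W(2d-2)\neq0$ by counting dimensions. Extend $D$ to subsets of all sizes, and let $D^*$ be its transpose. For $|X|=2d-1$, we have $DD^*=D^*D+1$ on $\Q^{(d-1)}(X)$. So $DD^*$ is invertible and $W(2d-1)=0$. By (\ref{eq:L1}), $\kappa\LM(F)(2d-1)\ne0$. Hence $\tau^{2d-1}\LM(F)$ is not very strong polynomial.
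\end{example}

\begin{example}[The two hypotheses cannot both be removed]\label{ex:neither}
Let $\A(X)\cong\Z^X$ be generated by the $x_i$ with $i\in X$, and let $\chi$ be the inclusion. The functor $\A$ is finitely generated, in degree $1$, and $\LM(\Q)(X)=\Q^X$ has weak degree $1$. Let $F(X)$ have basis $(v_i)_{i\in X}$, where $x_i$ doubles $v_i$ and fixes the other vectors, and $t$ acts trivially. Then $\wdeg F=1$. For distinct $i,j\in X$, we have in $\LM(F)(X)$
\[
(x_j-1)\otimes v_i=(x_j-1)(x_i-1)\otimes v_i=(x_i-1)\otimes(x_j-1)v_i=0.
\]
So $\LM(F)(X)$ is spanned by the elements $(x_i-1)\otimes v_0$ and $(x_i-1)\otimes v_i$. Thus $\LM(F)$ is generated in degree $1$, and its weak degree is not $2$.
\end{example}

\begin{example}[Finite generation is needed in Theorem \ref{thm:free}]\label{ex:infinite}
Let $\A(X)$ be free on $u$ and the $y_i$ with $i\in X$. Let $\theta$ be the endomorphism which fixes $u$ and sends each $y_i$ to $y_i^2u^{-1}y_i^{-1}u$. An injection $X\to X'$ acts by relabelling the $y_i$ and then applying $\theta^{|X'|-|X|}$. Put $\chi(u)=t$ and $\chi(y_i)=1$. The groups $H_n$ are free of rank $n+1$. Since $\theta$ is the identity on the abelianization, $\LM(M)$ has weak degree $1$ for every non-zero constant functor $M$.

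Let $F(X)=\Q$, where $t$ acts by $2$, and the $x_i$ and the injections act by the identity. Then $\wdeg F=0$. Expanding $\theta(y_i)-1$ by the rule $gg'-1=(g-1)g'+(g'-1)$ gives
\[
(\theta(y_i)-1)\otimes1=(1+1-2)\,(y_i-1)\otimes1+(1-1)\,(u-1)\otimes1=0.
\]
So $\LM(F)(\Omega)$ is spanned by $(u-1)\otimes1$, and $\wdeg\LM(F)\le0$. This also shows that the second part of Theorem \ref{thm:braid} requires a hypothesis on the groupoid.
\end{example}

\begin{example}[The translation is needed in Theorem \ref{thm:free}]
Fix $c\ge2$. Let $\A(X)$ be free on $X$ if $|X|\ge c$ and trivial otherwise, and let $\chi$ be trivial. Then $\A$ is finitely generated. The module $\delta\LM(\Q)$ has dimension $c$ at $c-1$ and dimension $1$ at $c$. Hence $\kappa\delta\LM(\Q)(c-1)\neq0$, and $\tau^{c-1}\LM(\Q)$ is not very strong polynomial.
\end{example}

\end{document}
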